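\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the support of path-dependent stochastic differential equations with irregular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
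\maketitle

\begin{abstract}
We determine the support of the solution to a path-dependent stochastic differential equation whose drift is continuous and whose diffusion coefficient is locally Lipschitz with one derivative in a time-averaged sense. No regularity in time, second derivative or growth bound is needed. A bounded open set has positive probability exactly when a feedback control steers all solutions of the associated ordinary differential equation into it. If that equation has unique solutions, the Stroock-Varadhan formula follows. The result holds in every path space into which the Besov-Orlicz space of Brownian motion embeds compactly. We also prove that a Lipschitz condition alone does not suffice: there is an equation with bounded, Lipschitz and G\^ateaux differentiable coefficients whose support is not the closure of any set of absolutely continuous paths.
\end{abstract}

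\tableofcontents

\section{Overview}

\subsection{Support theorems and the regularity of the coefficients}

The support of a continuous process consists of the paths that it follows, to any prescribed accuracy, with positive probability. For a diffusion with smooth coefficients, Stroock and Varadhan~\cite{SV} identified it with the closure of the trajectories of a deterministic control system. Their theorem was carried over to H\"older norms by Ben Arous et al.~\cite{BGL} and by Millet and Sanz-Sol\'e~\cite{MS}, and to modulus spaces by Gy\"ongy et al.~\cite{GNS}. Ondrej\'at et al.~\cite{OSK} obtained it, without growth conditions, in all Polish path spaces into which an exponential Besov-Orlicz space embeds compactly. Li et al.~\cite{LZZ} work under Lyapunov conditions and require the drift, the diffusion coefficient and its derivative to be locally Lipschitz.

For equations with memory, Dawidowicz and Twardowska~\cite{DT} deduced a support theorem from a Wong-Zakai theorem for Fr\'echet differentiable coefficients~\cite{Tw}. Aida~\cite{Aida} used rough paths to treat memory terms of bounded variation, such as running maxima and reflection terms. The result closest to ours is due to Cont and Kalinin~\cite{CK}, and was extended to regular Volterra equations by Kalinin~\cite{Kal}. It describes the support in the H\"older norms of order $\alpha<1/2$. There the drift is Lipschitz with sublinear growth. The diffusion coefficient is of class $\mathbb{C}^{1,2}$ in the sense of functional It\^o calculus, and it is bounded and Lipschitz together with its vertical derivative. As the examples in~\cite{CK} show, this class leaves out delays and running maxima.

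We keep the setting of~\cite{CK}. Let $0\le r<T$ and $\hat x\in C([0,T],\R^m)$, let $W$ be a $d$-dimensional Brownian motion, and consider
\begin{equation}\label{SDE}
dX_t=b(t,X)\,dt+\sigma(t,X)\,dW_t\quad\text{for $t\in[r,T]$},\qquad X=\hat x\text{ on }[0,r].
\end{equation}
It\^o's theory solves this equation under a Lipschitz condition alone, so one would like a support theorem under the same hypothesis. We show that no theorem of Stroock-Varadhan type holds in that generality, and that one derivative of $\sigma$, understood in a weak sense, is enough.

\subsection{Statement of the main results}

Let $\C:=C([0,T],\R^m)$ carry the supremum norm $\|\cdot\|_\infty$ and put $x^t:=x(t\wedge\cdot)$. We write $A'$ for the transpose of a matrix, $e_1,\dots,e_d$ for the standard basis of $\R^d$ and $\|\cdot\|_2$ for the norm of $L^2([r,T])$. A \emph{functional} is a Borel map $G$ from $[r,T)\times\C$ to a finite-dimensional space such that $G(t,x)=G(t,x^t)$. It is \emph{locally bounded} if it is bounded for $x$ in any ball, uniformly in $t$. It is \emph{locally Lipschitz} if, in addition, it is Lipschitz in $x$ on any ball, uniformly in $t$.

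For $n\in\mathbb N$ set $\delta_n:=(T-r)/n$, $t_{i,n}:=r+i\delta_n$ and $I_{i,n}:=[t_{i,n},t_{i+1,n})$. For $t\in I_{i,n}$ we put $t_n:=t_{i,n}$ (and $T_n:=T$) and
\[
[x]_n(t):=\sup_{u,v\in I_{i,n}:\,u\ne v}\frac{|x(u)-x(v)|}{\delta_n^{1/4}|u-v|^{1/4}}.
\]
This quantity is of order one for a Brownian path, and $\|x^t-x^{t_n}\|_\infty\le\delta_n^{1/2}[x]_n(t)$. Let $G$ be locally Lipschitz with values in $\R^j$. A locally bounded $\R^{j\times m}$-valued functional $\nabla G$ that is continuous in $x$ is called a \emph{mean vertical derivative} of $G$ if the remainder
\[
\mathcal R_n^G(t,x):=G(t,x)-G(t,x^{t_n})-\nabla G(t,x)\big(x(t)-x(t_n)\big)
\]
satisfies, for every compact $K\subset\C$ and every $c>0$,
\begin{equation}\label{MVD}
\lim_{n\uparrow\infty}\ \sup_{x\in K:\,\|[x]_n\|_2\le c}\ \delta_n^{-1/2}\int_r^T|\mathcal R_n^G(t,x)|\,dt=0.
\end{equation}
Thus a first-order expansion is required only on average in time, and only along paths with increments of diffusive size. Functionals of class $\mathbb C^{1,2}$ as in~\cite{CK}, continuously Fr\'echet differentiable functionals, delays and running maxima all have this property (Section~\ref{secMVD}). Our conditions are the following.
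\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*]
\item\label{C1} $b$ is a locally bounded functional that is continuous in $x$.
\item\label{C2} $\sigma$ is locally Lipschitz and has a mean vertical derivative $\nabla\sigma$.
\item\label{C3} \eqref{SDE} has a weak solution $X$ on $[r,T]$, and uniqueness in law holds locally: for each $R>0$, any process that solves~\eqref{SDE} until its supremum norm reaches $R$ has, when stopped at that time, the law of $X$ stopped likewise.
\end{enumerate}
Given~\eqref{C2}, condition~\eqref{C3} holds if $b$ is locally Lipschitz and the solution does not explode.

Let $H$ be the space of absolutely continuous $h:[r,T]\to\R^d$ with $h(r)=0$ and $\|\dot h\|_2<\infty$. With the correction term $\rho:=\sum_{l=1}^d\nabla(\sigma e_l)\,\sigma e_l$ we associate to $h\in H$ the equation
\begin{equation}\label{ODE}
\dot y(t)=(b-\tfrac12\rho)(t,y)+\sigma(t,y)\dot h(t),\qquad y=\hat x\text{ on }[0,r],
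\end{equation}
understood in integrated form. Since $b$ and $\rho$ are merely continuous in $x$, it may have many solutions. A \emph{feedback} consists of a partition $r=s_0<\dots<s_N=T$ and arbitrary maps $u_0,\dots,u_{N-1}:\C\to\R^d$. Its \emph{closed-loop equation} is~\eqref{ODE} with $\dot h(t)=u_i(y^{s_i})$ for $t\in[s_i,s_{i+1})$. The feedback \emph{steers into} a set $\cO$ if every closed-loop solution on an interval $[r,s]$, where $r\le s\le T$, extends to $[r,T]$, and all closed-loop solutions on $[r,T]$ lie in $\cO$.

We identify a path that agrees with $\hat x$ on $[0,r]$ with its restriction to $[r,T]$. Let $\|\cdot\|_\Phi$ be the Luxemburg norm for $\Phi(u)=e^{u^2}-1$ and $\ell_j:=2^{-j}(T-r)$. The Besov-Orlicz space $\cB=B^{1/2}_{\Phi,\infty}$ consists of all $x\in C([r,T],\R^m)$ with
\[
\|x\|_{\cB}:=\sup_{t\in[r,T]}|x(t)|+\sup_{j\ge1}\ell_j^{-1/2}\big\|\one_{[r,T-\ell_j]}\big(x(\cdot+\ell_j)-x\big)\big\|_\Phi<\infty.
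\]
A Banach space $\cE$ is \emph{admissible} if $\cB\subset\cE\subset C([r,T],\R^m)$, the first embedding being compact and the second continuous. The paths in $\cB$ have L\'evy's modulus of continuity~\cite{Cie}. Hence the H\"older spaces of order $\alpha\in[0,1/2)$ are admissible, as are the modulus spaces whose modulus $\omega$ satisfies $\sqrt{u\log(1/u)}=o(\omega(u))$.

\begin{theorem}[Support theorem]\label{Main}
Let \eqref{C1}--\eqref{C3} hold and $\cE$ be admissible. Then $X\in\cB$ a.s., and with $S$ denoting the support of the law of $X$ in $\cE$, the following assertions hold:
\begin{enumerate}[(i)]
\item A bounded open set $\cO\subset\cE$ satisfies $P(X\in\cO)>0$ if and only if some feedback steers into $\cO$.
\item The elements of $S$ that solve~\eqref{ODE} for some piecewise linear $h$ are dense in $S$.
\item Suppose that~\eqref{ODE} has at most one solution $x_h$ on $[r,s]$ for all $h\in H$ and $s\in(r,T]$, as is the case if $b$ and $\nabla\sigma$ are locally Lipschitz. Then
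\[
S=\overline{\{x_h\,|\,h\in H\text{ and $x_h$ exists on }[r,T]\}}\quad\text{in }\cE.
\]
\end{enumerate}
\end{theorem}

Part (iii) contains the support characterization in~\cite[Theorem~1]{CK}. The horizontal derivative, the second vertical derivative, the regularity in time and the global bounds assumed there are all removed, and the topologies are those of~\cite{OSK}. For diffusions, parts (i) and (ii) apply when $\sigma(t,x)$ is measurable in $t$ and $C^1$ in $x$ with local bounds, a case that appears to be new as well. The uniqueness hypothesis in (iii) cannot be dropped (Examples~\ref{Ex}), and $\cE$ cannot be replaced by $\cB$ (Remark~\ref{RemB}).

Our second result shows that~\eqref{C2} cannot be reduced to a Lipschitz condition, not even with respect to the pseudometric $d_\infty((t,x),(s,y)):=|t-s|^{1/2}+\|x^t-y^s\|_\infty$ used in~\cite{CK}.

\begin{theorem}[Failure for Lipschitz coefficients]\label{Counter}
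There is a bounded and $d_\infty$-Lipschitz functional $f:[0,1)\times C([0,1],\R)\to\R$ with the following properties:
\begin{enumerate}[(i)]
\item Each $f(t,\cdot)$ is G\^ateaux differentiable, and $w\mapsto Df(t,w)v$ is continuous for every $v$.
\item Let $X=(X^{(1)},X^{(2)})$ solve $dX^{(1)}_t=dW_t$ and $dX^{(2)}_t=f(t,X^{(1)})\,dW_t$ with $X_0=0$. If $(w,y)$ lies in the support of $X$ in $C([0,1],\R^2)$ and $w$ has finite $p$-variation for some $p<2$, then $y(1)\ge1/10$.
\end{enumerate}
\end{theorem}

Since $E[X^{(2)}_1]=0$, the support also contains a path with $y(1)\le0$. So in no admissible space is it the closure of a set of absolutely continuous paths. This excludes a description by~\eqref{ODE} for every choice of $\rho$, and equally a description by a differential inclusion. The functional $f$ uses its memory in an essential way. Whether absolutely continuous paths are dense in the support of every \emph{diffusion} with Lipschitz coefficients is a question that we leave open.

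The combination of a Wong-Zakai limit with Girsanov changes of measure goes back to~\cite{AKS,MS} and is also the strategy of~\cite{CK}. We use it with convergence in law and with noises that are independent from one time block to the next, which makes the functional It\^o formula unnecessary. Non-uniqueness in~\eqref{ODE} is treated as a game against an opponent who selects the solution, in the spirit of~\cite{KS88}. The weights in the construction of $f$ are modelled on potential-based strategies in online prediction~\cite{CBL}.

{\bf Outline}. Section~\ref{secPre} exhibits functionals with a mean vertical derivative and states the convergence result behind Theorem~\ref{Main}. Section~\ref{secConv} proves this convergence result, and Section~\ref{secMain} deduces Theorem~\ref{Main} from it. Section~\ref{secCounter}, which can be read independently, proves Theorem~\ref{Counter}. The letter $c$ denotes constants that may change from line to line.

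\section{Preliminaries}\label{secPre}

\subsection{Functionals with a mean vertical derivative}\label{secMVD}

Let $G$ be non-anticipative and defined on c\`adl\`ag paths. Following~\cite{Dup,CF}, its horizontal derivative $\partial_tG(t,x)$ is the right derivative of $u\mapsto G(t+u,x^t)$ at $0$, and its vertical derivative $\partial_xG(t,x)$ is the derivative of $z\mapsto G(t,x+z\one_{[t,T]})$ at $0$.

In the next result, the role of the atom in (i) is known from~\cite{Tw}, and the approximation argument for (ii) is that of Ananova and Cont~\cite{AC17}. See~\cite{AC26} for the relation between vertical derivatives and expansions of controlled paths.

\begin{proposition}\label{Classes}
A locally Lipschitz functional $G$ has a mean vertical derivative in each of the following cases:
\begin{enumerate}[(i)]
\item Each $G(t,\cdot)$ is continuously Fr\'echet differentiable on $\C$. Then $\nabla G(t,x)=\nu_{t,x}(\{t\})$, where the measure $\nu_{t,x}$ represents $DG(t,x)$.
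\item $G$ has a non-anticipative extension to c\`adl\`ag paths for which $G$, $\partial_tG$ and $\partial_xG$ exist and are $d_\infty$-continuous, and $\partial_xG$ is locally bounded on $[r,T)\times\C$. Then $\nabla G=\partial_xG$.
\item $G(t,x^s)=G(s,x)$ for $r\le s\le t$, and the total variation of $G(\cdot,x)$ is bounded for $x$ in any compact set. Then $\nabla G=0$.
\item $G(t,x)=F(t,G_1(t,x),G_2(t,x))$, where $G_1,G_2$ have mean vertical derivatives and $\nabla G_2=0$. Here $F(t,z_1,z_2)$ is measurable and locally Lipschitz in $(z_1,z_2)$, uniformly in $t$, and its derivative $D_1F$ in $z_1$ exists and is continuous in $(z_1,z_2)$. Then $\nabla G=D_1F(\cdot,G_1,G_2)\nabla G_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case the proposed derivative is a locally bounded functional that is continuous in $x$. In (i), measurability follows by evaluating $DG(t,x)$ at the tent functions $(1-j|\cdot-t|)^+$ and letting $j\uparrow\infty$.

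By compactness, it suffices to consider a subsequence of indices $n$ and paths $x_n\to x$ with $\|[x_n]_n\|_2\le c$, and to show that $a_n^G(t):=\delta_n^{-1/2}|\mathcal R_n^G(t,x_n)|$ tends to zero in $L^1$. We have $a_n^G\le c[x_n]_n$, and the integral of $[x_n]_n$ over $\{[x_n]_n>\lambda\}$ is at most $c/\lambda$. By dominated convergence, it is therefore enough that
\begin{equation}\label{pointwise}
a_n^G(t)\one_{\{[x_n]_n(t)\le\lambda\}}\to0\quad\text{for all $t\in[r,T)$ and $\lambda>0$.}
\end{equation}
Note that $x_n^t$ and $x_n^{t_n}$ both converge to $x^t$ and that $\nabla G(t,x_n)\to\nabla G(t,x)$.

(i) The path $v_n:=x_n^t-x_n^{t_n}$ vanishes on $[0,t_n]$, and $\nu_{t,x}=\nu_{t,x^t}$ is carried by $[0,t]$. Continuity of the derivative gives
\[
G(t,x_n)-G(t,x_n^{t_n})=\int\nu_{t,x}(ds)v_n(s)+o(\|v_n\|_\infty).
\]
The integral differs from $\nu_{t,x}(\{t\})v_n(t)$ by at most $|\nu_{t,x}|((t-\delta_n,t))\|v_n\|_\infty=o(\|v_n\|_\infty)$. This yields~\eqref{pointwise}.

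(ii) Fix $t$ and $\lambda$, and consider those $n$ with $[x_n]_n(t)\le\lambda$. Let $\mathcal Y_n$ be the set of c\`adl\`ag paths that agree with $x_n$ on $[0,t_n]$ and stay within $\lambda\delta_n^{1/2}$ of $x_n(t_n)$ on $[t_n,t]$. By continuity at $(t,x)$, there are $\omega_n\to0$ such that $|\partial_tG|\le c$ and $|\partial_xG-\partial_xG(t,x)|\le\omega_n$ on $[t_n,t]\times\mathcal Y_n$ for large $n$. If $y\in\mathcal Y_n$ is a step function on $[t_n,t]$ with variation $\mathrm{Var}(y)$ there, then summing horizontal and vertical increments gives
\[
\big|G(t,y)-G(t_n,x_n)-\partial_xG(t,x)(y(t)-x_n(t_n))\big|\le c\delta_n+\omega_n\mathrm{Var}(y).
\]
By continuity of $G$, this extends to $y\in\mathcal Y_n$ that are polygonal on $[t_n,t]$. We apply it to $x_n^{t_n}$ and to the polygon $y$ that interpolates $x_n$ at $N+1$ equidistant points of $[t_n,t]$. For this polygon,
\[
\mathrm{Var}(y)\le N\lambda\delta_n^{1/2}\quad\text{and}\quad\|y^t-x_n^t\|_\infty\le\lambda\delta_n^{1/2}N^{-1/4}.
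\]
As $G$ is locally Lipschitz, the upper limit in~\eqref{pointwise} is at most $c\lambda N^{-1/4}$, and $N$ is arbitrary.

(iii) Here $\mathcal R_n^G(t,x)=G(t,x)-G(t_n,x)$, so the integral of $a_n^G$ is at most $\delta_n^{1/2}$ times the variation of $G(\cdot,x_n)$.

(iv) The mean value theorem in $z_1$ and the Lipschitz bound in $z_2$ give
\[
a_n^G\le c(a_n^{G_1}+a_n^{G_2})+\omega_n[x_n]_n,
\]
where the functions $\omega_n$ are uniformly bounded and tend to zero pointwise. The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{examples}\label{Ex}
(i) Let $\beta:[r,T)\to[0,T)$ be measurable with $\beta(r)\le r$ and $\beta(t)<t$ for $t>r$, and let $\varphi:\R^m\to\R$ be locally Lipschitz. If $F$ is locally bounded and as in Proposition~\ref{Classes}(iv), then
\[
\sigma(t,x):=F\Big(t,x(t),\big(x(\beta(t)),\max_{s\le t}\varphi(x(s))\big)\Big)
\]
satisfies~\eqref{C2} with $\nabla\sigma=D_1F$. No differentiability in the delayed value or in the maximum is needed.
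\smallskip

\noindent
(ii) Let $r=0$, $\hat x=0$, $m=2$, $d=1$, $b=0$ and $\sigma(t,x)=(1,F(x(t)))'$, where
\[
F(z):=-4z_1|z_2|^{5/2}/|z|^2\quad\text{and}\quad F(0):=0.
\]
This function is $C^1$ away from $0$ and homogeneous of degree $3/2$, hence $C^1$ on $\R^2$. As $F(z_1,0)=0$, the solution to~\eqref{SDE} is $X=(W,0)$. On the axis $z_1=0$ we have $\rho=(0,-4|z_2|^{1/2})'$. So $y(t)=(0,t^2)$ solves~\eqref{ODE} for $h=0$, but it is not in $S$. Thus, for $C^1$ coefficients, the closure of \emph{all} solutions to~\eqref{ODE} may be strictly larger than the support.
\end{examples}

\subsection{Block noises and a convergence result}\label{secNoise}

Until the localization in Section~\ref{secLoc}, we do not use~\eqref{C3}. Instead we assume~\eqref{C1}, \eqref{C2} and the following condition.
\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*,start=4]
\item\label{C4} $b$, $\sigma$ and $\nabla\sigma$ are bounded, and $\sigma$ is Lipschitz in $x$, uniformly in $t$.
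\end{enumerate}
By Schauder's fixed point theorem, \eqref{ODE} can then be solved up to time $T$ from any past and for any $h\in H$. We write $\delta$, $t_i$ and $I_i$ for $\delta_n$, $t_{i,n}$ and $I_{i,n}$, while $s_n$ and $t_n$ still denote the last grid points not exceeding the times $s$ and $t$.

A \emph{block noise of type} $k\in\mathbb N_0$ is a process
\[
Z_t=\theta_k(B_t-B_r)+\delta^{-1/2}\int_r^tV_s\,ds
\]
together with a filtration $(\G_t)$, of one of the following two forms.
\begin{itemize}
\item For $k=0$ we take $\theta_0:=0$ and $V_t:=\xi_i$ for $t\in(t_i,t_{i+1}]$, where the $\xi_i$ are independent and uniform on $\{-1,1\}^d$. The filtration is $\G_t:=\sigma(\xi_i:t_i<t)$. So $Z$ is an interpolated random walk.
\item For $k\ge1$ we take $\theta_k:=1$ and a $(\G_t)$-Brownian motion $B$. Let $t_i^*:=t_{i+1}-\delta/k$ and let $\pi_k$ truncate each coordinate to $[-k,k]$. Then
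\begin{equation}\label{reset}
V_t:=-k\,\pi_k\big(\delta^{-1/2}(B_{t_i^*}-B_{t_i})\big)\one_{(t_i^*,t_{i+1}]}(t)\quad\text{for }t\in(t_i,t_{i+1}].
\end{equation}
For large $k$ this drift cancels most of the increment of $B$ at the end of each block. For $k=1$ it vanishes.
\end{itemize}
Put $U_t:=\delta^{-1/2}(Z_t-Z_{t_n})$. In both cases $V$ is bounded by a constant depending only on $k$ and $d$. On $(t_i,t_{i+1})$ the pair $(U,V)$ is independent of $\G_{t_i}$, and after rescaling time its law depends on neither $i$ nor $n$. Its coordinates $(U^{(l)},V^{(l)})$ are independent, identically distributed and symmetric. Hence $Z_{t_{i+1}}-Z_{t_i}$ is centred with covariance $\eta_k\delta$ times the identity, where $\eta_0=1$ and
\[
\eta_k=\tfrac1k+E\big[\big((\sqrt{1-1/k}\,|\zeta|-k)^+\big)^2\big]\le1\quad\text{for $k\ge1$ and $\zeta\sim\mathcal N(0,1)$.}
\]
In particular, $\eta_k\to0$ as $k\uparrow\infty$. It\^o's formula for $(Z^{(l)}-Z^{(l)}_{t_i})^2$ and the independence of the coordinates yield
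\begin{equation}\label{kappa}
E\bigg[\int_{I_i}U^{(l')}_sV^{(l)}_s\,ds\bigg]=\kappa_k\delta\one_{\{l=l'\}}\quad\text{with}\quad\kappa_k:=\frac{\eta_k-\theta_k}{2}.
\end{equation}

Let $a$ be an $\R^m$-valued functional that is continuous in $x$ and satisfies $|a(t,x)|\le g(t)$ with $\|g\|_2<\infty$. We consider continuous $(\G_t)$-adapted solutions to
\begin{equation}\label{BlockSDE}
dY_t=a(t,Y)\,dt+\sigma(t,Y)\,dZ_t,\qquad Y^r=\hat x^r.
\end{equation}

\begin{theorem}\label{Conv}
Let~\eqref{C2} and~\eqref{C4} hold, $\cE$ be admissible and $k\in\mathbb N_0$. For each $n$ let ${}_nY$ solve~\eqref{BlockSDE} for a block noise of type $k$ and mesh $\delta_n$, on a probability space that may depend on $n$. Then the laws of the ${}_nY$ are tight in $\cE$, and each limit point is the law of a weak solution to
\begin{equation}\label{LimitSDE}
dY_t=(a+\kappa_k\rho)(t,Y)\,dt+\sqrt{\eta_k}\,\sigma(t,Y)\,dW_t,\qquad Y^r=\hat x^r.
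\end{equation}
\end{theorem}

For $k=0$ and $a=b-\frac12\rho$, equation~\eqref{LimitSDE} is~\eqref{SDE}. For $a=b+\sigma\dot h$ it approaches~\eqref{ODE} as $k\uparrow\infty$. These two choices give the two directions of Theorem~\ref{Main}(i).

\section{Convergence in law in admissible spaces}\label{secConv}

\subsection{A Besov-Orlicz estimate}

By Fatou's lemma, closed balls of $\cB$ are closed under uniform convergence. They are therefore compact in $\cE$, and on them the topology of $\cE$ is that of uniform convergence. Consequently, a continuous process with paths in $\cB$ has a tight Borel law on $\cE$, and a family of processes with bounded $E[\|Y\|_\cB]$ is tight in $\cE$. Replacing $\cE$ by the closure of $\cB$, we may assume that $\cE$ is separable.

For Brownian motion the following bound is due to Ciesielski~\cite{Cie}; see~\cite{OSK} for solutions to SDEs.

\begin{lemma}\label{Besov}
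Let $Y$ be a continuous $(\G_t)$-adapted process with $Y_r=\hat x(r)$ and
\begin{equation}\label{subG}
E\big[|Y_t-Y_s|^p\,\big|\,\G_s\big]\le\big(c_0p(t-s)\big)^{p/2}\quad\text{for all $p\ge2$ and $r\le s<t\le T$.}
\end{equation}
Then $E[\|Y\|_\cB]$ is bounded by a constant depending only on $c_0$, $\hat x(r)$ and $\ell_0=T-r$.
\end{lemma}

\begin{proof}
Set $c_1:=8ec_0$ and $A_j(t):=\exp(|Y_{t+\ell_j}-Y_t|^2/(c_1\ell_j))$. Expanding the exponential gives $E[A_j(t)^2|\G_t]\le2$, and hence $E[A_j(t)|\G_t]\le\sqrt2$.

Fix $s\in[r,r+\ell_j]$. The variables $A_j(s+i\ell_j)-E[A_j(s+i\ell_j)|\G_{s+i\ell_j}]$, where $0\le i\le2^j-2$, are orthogonal with second moments at most $2$. Thus
\[
E\bigg[\bigg(\Big(\ell_j\sum_iA_j(s+i\ell_j)-\sqrt2\ell_0\Big)^+\bigg)^2\bigg]\le2^{1-j}\ell_0^2.
\]
Averaging over $s$ and using Jensen's inequality, we get the same bound with $J_j:=\int_r^{T-\ell_j}A_j(t)\,dt$ in place of $\ell_j\sum_iA_j(s+i\ell_j)$. Summation over $j$ gives $E[\sup_jJ_j]\le3\ell_0$. By convexity of $\Phi$, the $j$-th term in the definition of $\|Y\|_\cB$ is at most $\sqrt{c_1}\max\{1,J_j\}$. Finally, the Kolmogorov-Chentsov estimate bounds $E[\sup_t|Y_t|]$.
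\end{proof}

\begin{remark}\label{RemB}
For $X=W$ we have $\ell_j^{-1}\int_r^{T-\ell_j}|W_{t+\ell_j}-W_t|^2\,dt\to d(T-r)$ a.s., whereas this limit is zero for paths with a square-integrable derivative. Since $\|\cdot\|_2\le\|\cdot\|_\Phi$, the closure in $\cB$ of the solutions to~\eqref{ODE} has probability zero.
\end{remark}

\subsection{Moment estimates}

\begin{lemma}\label{Apriori}
Let $\sigma$ be bounded by $\lambda$ and $\lambda$-Lipschitz in $x$. There is a constant $c_0$, depending only on $k$, $\lambda$, $\|g\|_2$, $T-r$, $m$ and $d$, such that each solution $Y$ to~\eqref{BlockSDE} satisfies~\eqref{subG} and $E[[Y]_n(t)^2]\le c_0$ for all $t\in[r,T)$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_{p,s}$ for the conditional $L^p$-norm given $\G_s$. Over $[s,t]$, the drift $a$ contributes at most $\|g\|_2\sqrt{t-s}$. The integral with respect to $B$ has a bounded integrand, so by the exponential martingale inequality its supremum over $[s,t]$ has norm at most $c\sqrt{p(t-s)}$. The term involving $V$ is bounded by $c(t-s)\delta^{-1/2}$. Hence
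\begin{equation}\label{short}
\Big\|\sup_{u\in[s,t]}|Y_u-Y_s|\Big\|_{p,s}\le c\sqrt{p(t-s)}\quad\text{if }t-s\le2\delta.
\end{equation}

By the triangle inequality and the tower property, it remains to estimate the term involving $V$ when $s$ and $t$ are grid points. We split it into
\[
\sum_i\delta^{-1/2}\int_{I_i}\sigma(u,Y^{t_i})V_u\,du+\sum_i\delta^{-1/2}\int_{I_i}\big(\sigma(u,Y)-\sigma(u,Y^{t_i})\big)V_u\,du,
\]
where $i$ runs over the $(t-s)/\delta$ blocks in $[s,t]$. The first summands are martingale differences bounded by $c\sqrt\delta$. By the Azuma-Hoeffding inequality, their sum has norm at most $c\sqrt{p(t-s)}$. By~\eqref{short}, each summand of the second sum has norm at most $c\sqrt p\,\delta$, so that sum has norm at most $c\sqrt p\,(t-s)$. This proves~\eqref{subG}.

The last claim follows from~\eqref{subG} with $p=8$ and the Kolmogorov-Chentsov estimate, applied to $u\mapsto\delta^{-1/2}(Y_{t_i+u\delta}-Y_{t_i})$ on $[0,1]$.
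\end{proof}

The case $k=1$ shows that every weak solution to~\eqref{SDE} lies in $\cB$ a.s.\ under~\eqref{C4}.

\subsection{Proof of Theorem~\ref{Conv}}

Tightness follows from Lemmas~\ref{Besov} and~\ref{Apriori}. To identify the limit points, we write $Y$ for ${}_nY$ and omit the index $k$. It\^o's isometry and the Cauchy-Schwarz inequality give, for bounded progressively measurable $\phi$,
\begin{equation}\label{iso}
E\bigg[\Big|\int_{t_i}^t\phi_s\,dZ_s\Big|^2\bigg]\le cE\bigg[\int_{I_i}|\phi_s|^2\,ds\bigg]\quad\text{for }t\in[t_i,t_{i+1}].
\end{equation}

\emph{Step 1: freezing the coefficient.} Let $\Pi_n$ be the operator on $L^2([r,T])$ that averages over each block $I_i$. Set
\[
\sigma_s:=\sigma(s,Y),\qquad\tilde\sigma_s:=\sigma(s,Y^{s_n})\qquad\text{and}\qquad\bar\sigma:=\Pi_n\tilde\sigma.
\]
On $I_i$ both $\tilde\sigma$ and $\bar\sigma$ are $\G_{t_i}$-measurable, and $E[\|\sigma_\cdot-\tilde\sigma\|_2^2]\le c\delta$ by Lemma~\ref{Apriori}.

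The contractions $\Pi_n$ converge strongly to the identity, hence uniformly on compact sets. The map $x\mapsto\sigma(\cdot,x)$ is bounded and continuous from $\C$ to $L^2$. So tightness implies $E[\|\sigma_\cdot-\Pi_n\sigma_\cdot\|_2^2]\to0$, and therefore
\begin{equation}\label{eps}
\varepsilon_n:=E\big[\|\sigma_\cdot-\bar\sigma\|_2^2\big]\to0.
\end{equation}
This step takes the place of any regularity of $\sigma$ in time.

\emph{Step 2: the martingale part.} Fix $t\in[r,T]$ and put
\[
M_t:=\int_r^{t_n}\bar\sigma_s\,dZ_s\quad\text{and}\quad A_t:=\delta^{-1/2}\int_r^t(\sigma_s-\tilde\sigma_s)V_s\,ds.
\]
Then
\[
\int_r^t\sigma_s\,dZ_s-M_t-A_t=\int_r^{t_n}(\tilde\sigma_s-\bar\sigma_s)\,dZ_s+\int_{t_n}^t\tilde\sigma_s\,dZ_s+\theta\int_r^t(\sigma_s-\tilde\sigma_s)\,dB_s.
\]
The integrals of $\tilde\sigma-\bar\sigma$ over the blocks are martingale differences. So by~\eqref{iso}, the right-hand side has second moment at most $c(\delta+\varepsilon_n)$.

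\emph{Step 3: the correction term.} We claim that $A_t-\kappa\int_r^t\rho(s,Y)\,ds\to0$ in probability. By tightness and Lemma~\ref{Apriori}, outside an event of arbitrarily small probability $Y$ lies in a fixed compact set and $\|[Y]_n\|_2$ is below a fixed constant. Hence~\eqref{MVD} shows that, up to a term that tends to zero in probability,
\[
A_t=\sum_{l=1}^d\int_r^t\nabla(\sigma e_l)(s,Y)\,\delta^{-1/2}(Y_s-Y_{s_n})V_s^{(l)}\,ds.
\]
Next, we have
\[
\delta^{-1/2}(Y_s-Y_{s_n})-\bar\sigma_sU_s=\delta^{-1/2}\int_{s_n}^sa(u,Y)\,du+\delta^{-1/2}\int_{s_n}^s(\sigma_u-\bar\sigma_u)\,dZ_u.
\]
By~\eqref{iso}, the second moment of this expression, integrated over $s$, is at most $c(\delta+\varepsilon_n)$. Moreover, $E[\int_r^T|\bar\sigma_s-\sigma_s||U_s|\,ds]\le c\sqrt{\varepsilon_n}$. So we may replace $\delta^{-1/2}(Y_s-Y_{s_n})$ by $\sigma_sU_s$.

With $\Gamma_{l,l'}:=\nabla(\sigma e_l)\,\sigma e_{l'}$ we have $\rho=\sum_l\Gamma_{l,l}$. It thus remains to show that, in probability,
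\begin{equation}\label{LLN}
\int_r^t\Gamma_{l,l'}(s,Y)\,\Xi_s\,ds\to0,\quad\text{where}\quad\Xi_s:=U^{(l')}_sV^{(l)}_s-\kappa\one_{\{l=l'\}}.
\end{equation}
We have $E[\|\Xi\|_2^2]\le c$. By~\eqref{kappa}, the integrals of $\Xi$ over the blocks are independent and centred, with variance at most $c\delta^2$. So $\int_r^T\phi(s)\Xi_s\,ds\to0$ in probability for every deterministic step function $\phi$.

The map $x\mapsto\Gamma_{l,l'}(\cdot,x)\one_{[r,t]}$ is continuous from $\C$ to $L^2$. Given $\varepsilon>0$, tightness therefore provides finitely many step functions such that, with probability at least $1-\varepsilon$, the function $\Gamma_{l,l'}(\cdot,Y)\one_{[r,t]}$ lies within $\varepsilon$ of one of them in $L^2$. The error caused by this replacement is at most $\varepsilon\|\Xi\|_2$, and~\eqref{LLN} follows.

\emph{Step 4: the martingale problem.} The map
\[
N_t(x):=x(t)-\hat x(r)-\int_r^t(a+\kappa\rho)(s,x)\,ds
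\]
is continuous on $\C$. By Steps 2 and 3, $N_t(Y)-M_t\to0$ in probability. Both terms are bounded in $L^4$, by Lemma~\ref{Apriori} and Burkholder's inequality, so the convergence holds in $L^2$. For $s<t$, the two variables
\[
M_t-M_s\quad\text{and}\quad(M_t-M_s)(M_t-M_s)'-\eta\int_{s_n}^{t_n}\bar\sigma_u\bar\sigma_u'\,du
\]
have conditional mean zero given $\G_{s_n}$.

Multiply them by $\psi(Y^{s_n})$, where $\psi$ is bounded and Lipschitz on $\C$, and take expectations. We pass to the limit using~\eqref{eps}, the convergence $\|Y^s-Y^{s_n}\|_\infty\to0$ in probability, and uniform integrability. It follows that, under any limit point of the laws, $N$ is a continuous square-integrable martingale for the canonical filtration, with quadratic variation $\eta\int_r^\cdot(\sigma\sigma')(u,x)\,du$. Such a law is that of a weak solution to~\eqref{LimitSDE}, by the standard representation theorem; see~\cite[Proposition~5.4.6]{KS91}.\qed

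\section{Proof of the support theorem}\label{secMain}

\subsection{Solutions of the control equation in the support}

\begin{proposition}\label{Lower}
Let~\eqref{C1}, \eqref{C2} and~\eqref{C4} hold. Let $X$ be any weak solution to~\eqref{SDE} and $S_X$ be its support in $\cE$. Then $S_X$ contains a solution to~\eqref{ODE} for every $h\in H$, and a closed-loop solution for every feedback.
\end{proposition}

\begin{proof}
Let $W$ be the $(\mathscr F_t)$-Brownian motion that drives $X$ under $P$. For $h\in H$ and $k,n\in\mathbb N$, put $Z:=W-W_r-h$, define $V$ by~\eqref{reset} with $Z$ in place of $B$, and set $B:=Z-\delta^{-1/2}\int_r^\cdot V_s\,ds$. As $V$ vanishes on $(t_i,t_i^*]$, the processes $B$ and $Z$ have the same increments there, so~\eqref{reset} holds as written.

The integral $\int_r^T|\dot h+\delta^{-1/2}V|^2\,ds$ is bounded by a constant. By Girsanov's theorem, $B$ is a Brownian motion under a measure $P_h^{k,n}$ equivalent to $P$, whose density on $\mathscr F_t$ depends on $h$ only through $h|_{[r,t]}$. Under this measure $Z$ is a block noise of type $k$, and $X$ solves~\eqref{BlockSDE} with $a=b+\sigma\dot h$. The law $Q_h^{k,n}$ of $X$ under $P_h^{k,n}$ is carried by $S_X$.

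To take limits for all $h$ simultaneously, we fix a free ultrafilter $\mathscr U$ on $\mathbb N$. A tight sequence of laws converges along $\mathscr U$ to one of its limit points. By Theorem~\ref{Conv}, $Q_h^k:=\lim_{n\to\mathscr U}Q_h^{k,n}$ exists and is the law of a weak solution to
\[
dY_t=\big(b+\sigma\dot h-\tfrac12(1-\eta_k)\rho\big)(t,Y)\,dt+\sqrt{\eta_k}\,\sigma(t,Y)\,dW_t.
\]
These coefficients obey bounds that do not depend on $k$. Hence Lemma~\ref{Apriori}, for a noise of type $1$, and Lemma~\ref{Besov} show that $(Q_h^k)_k$ is tight in $\cE$. Let $Q_h:=\lim_{k\to\mathscr U}Q_h^k$. Since $S_X$ is closed, $Q_h(S_X)=1$. The continuous function
\[
y\mapsto1\wedge\sup_{t\in[r,T]}\Big|y(t)-\hat x(r)-\int_r^t\big(b-\tfrac12\rho+\sigma\dot h\big)(s,y)\,ds\Big|
\]
has mean at most $c\sqrt{\eta_k}$ under $Q_h^k$. So $Q_h$ is carried by the solutions to~\eqref{ODE}. These are uniformly $1/2$-H\"older continuous and form a closed set, which is therefore compact in $\cE$. Thus the support $K_h$ of $Q_h$ is a non-empty compact subset of $S_X$ consisting of solutions to~\eqref{ODE}. This proves the first claim.

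The image of $Q_h^{k,n}$ under the continuous map $y\mapsto y^t$ from $\cE$ to $\C$ depends only on $h|_{[r,t]}$, and this property passes to both limits. As $K_h$ is compact, the support of the image of $Q_h$ is the image of $K_h$. Consequently,
\begin{equation}\label{causal}
\{y^t\,|\,y\in K_h\}=\{y^t\,|\,y\in K_{\tilde h}\}\quad\text{whenever $h=\tilde h$ on }[r,t].
\end{equation}

Now let a feedback be given, and start with $h_0:=0$ and any $y_0\in K_{h_0}$. Given $h_i$ and $y_i\in K_{h_i}$, let $h_{i+1}$ agree with $h_i$ on $[r,s_i]$ and have slope $u_i(y_i^{s_i})$ afterwards. By~\eqref{causal}, there is $y_{i+1}\in K_{h_{i+1}}$ with $y_{i+1}^{s_i}=y_i^{s_i}$. Then $y_N$ is a closed-loop solution in $S_X$.
\end{proof}

\subsection{Existence of a steering feedback}

\begin{proposition}\label{Upper}
Let~\eqref{C1}, \eqref{C2} and~\eqref{C4} hold and $\cO\subset\cE$ be open. If no feedback steers into $\cO$, then~\eqref{SDE} has a weak solution $Y$ with $P(Y\in\cO)=0$.
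\end{proposition}

\begin{proof}
Fix $n$. For a path $y$ stopped at $t_i$ and $\xi\in\{-1,1\}^d$, a \emph{$\xi$-continuation} of $y$ is a path stopped at $t_{i+1}$ that agrees with $y$ on $[0,t_i]$ and solves the equation in~\eqref{ODE} on $[t_i,t_{i+1}]$ with $\dot h=\delta^{-1/2}\xi$. At least one always exists.

We define winning paths by backward induction. At stage $n$, a path is \emph{winning} if it lies in $\cO$. At stage $i<n$, a path stopped at $t_i$ is winning if there is $\xi$ such that all its $\xi$-continuations are winning at stage $i+1$. If $\hat x^r$ were winning at stage $0$, then choosing such a $\xi$ for each winning path would define a feedback that steers into $\cO$. So it is not.

For each path that is not winning at stage $i<n$ and each $\xi$, choose a $\xi$-continuation that is not winning at stage $i+1$. Starting from $\hat x^r$, these choices assign to every $(\xi_0,\dots,\xi_{n-1})$ a path ${}_nY\notin\cO$ whose restriction to $[0,t_i]$ depends only on $\xi_0,\dots,\xi_{i-1}$. If the $\xi_i$ are independent and uniform, then ${}_nY$ is an adapted solution to~\eqref{BlockSDE} for $k=0$ and $a=b-\frac12\rho$. By Theorem~\ref{Conv}, a subsequence converges in law in $\cE$ to a weak solution $Y$ of~\eqref{SDE}. Since $\cO$ is open, $P(Y\in\cO)=0$.
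\end{proof}

\begin{remark}
The choice $\cO=\emptyset$ shows that weak solutions exist. Neither proposition uses uniqueness in law. Together they state that, under~\eqref{C1}, \eqref{C2} and~\eqref{C4}, some feedback steers into an open set if and only if \emph{every} weak solution gives this set positive probability.
\end{remark}

\subsection{Localization and proof of Theorem~\ref{Main}}\label{secLoc}

Let $R>\|\hat x^r\|_\infty$, and let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,R]$ and to $0$ on $[R+1,\infty)$. The \emph{truncated} equations are those with coefficients $\chi(\|x^t\|_\infty)b(t,x)$ and $\chi(\|x^t\|_\infty)\sigma(t,x)$. By Proposition~\ref{Classes}(iii) and (iv), the latter has the mean vertical derivative $\chi(\|x^t\|_\infty)\nabla\sigma(t,x)$. So~\eqref{C1}, \eqref{C2} and~\eqref{C4} hold for the truncated coefficients. Moreover, the truncated and the original equations coincide as long as $\|x^t\|_\infty\le R$.

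Let $\mathcal D_R$ be the set of paths with supremum norm below $R$. By~\eqref{C3}, the law of any weak solution $Y$ to the truncated SDE agrees with that of $X$ on $\mathcal D_R$. As $R$ is arbitrary, it follows that $X\in\cB$ a.s. As $\mathcal D_R\cap\cE$ is open in $\cE$, it also follows that
\begin{equation}\label{local}
S_Y\cap\mathcal D_R=S\cap\mathcal D_R.
\end{equation}

Next, a feedback steers the original equation into a set $\cO\subset\mathcal D_R$ if and only if it steers the truncated one into $\cO$. Indeed, suppose that it does so for one of the two equations. A closed-loop solution to either equation solves both until its norm reaches $R$, and this initial piece extends to a path in $\cO$. So the norm never reaches $R$, and both equations have the same closed-loop solutions on every interval.

(i) Choose $R$ with $\cO\subset\mathcal D_R$. If no feedback steers into $\cO$, then Proposition~\ref{Upper} gives a solution $Y$ to the truncated SDE with $P(X\in\cO)=P(Y\in\cO)=0$. Conversely, suppose that a feedback steers into $\cO$. By Proposition~\ref{Lower} and~\eqref{local}, it has a closed-loop solution $y\in S\cap\cO$. Hence $P(X\in\cO)>0$.

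(ii) Let $\cO$ be an open ball around a point of $S$. By (i), some feedback steers into $\cO$. The path $y\in S\cap\cO$ just found solves~\eqref{ODE} for the piecewise linear control with slopes $u_i(y^{s_i})$.

(iii) One inclusion follows from (ii). For the other, let $x_h$ exist on $[r,T]$ and choose $R>\|x_h\|_\infty$. By uniqueness, a solution to the truncated version of~\eqref{ODE} agrees with $x_h$ until its norm reaches $R$, so it equals $x_h$. Proposition~\ref{Lower} and~\eqref{local} give $x_h\in S$, and $S$ is closed. Finally, if $b$ and $\nabla\sigma$ are locally Lipschitz, then so is $\rho$, and uniqueness follows from Gronwall's inequality.\qed

\section{A Lipschitz equation without a support theorem}\label{secCounter}

We regard $f$ as a strategy that bets on the increments of $w$ being smaller than those of Brownian motion. It runs one test at each of a sparse sequence of scales, and divides a total stake of at most one among the tests that have done well so far. A path of finite $p$-variation, $p<2$, is flat at all fine scales, which forces a gain.

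The difficulty is to keep $f$ Lipschitz. We give the $k$-th test the weight $1/k$. The divergence of $\sum1/k$ ensures that the whole stake is placed. The convergence of $\sum1/k^2$, together with the orthogonality of the Haar functions, yields the Lipschitz bound. In this section $c$ denotes absolute constants.

\subsection{Construction of the coefficient}

Let $\epsilon_1>\epsilon_2>\cdots$ be negative powers of $2$, to be chosen below, and set $J_{k,i}:=[i\epsilon_k,(i+1)\epsilon_k)$ for $0\le i<1/\epsilon_k$. The tent function $\psi(u):=\sqrt{12}\min\{u,1-u\}$ satisfies $\int_0^1\psi^2=1$. For $t=(i+u)\epsilon_k\in J_{k,i}$ and $w\in C([0,1],\R)$, define
\begin{align*}
\xi_k(t,w)&:=\epsilon_k^{-1/2}\int_{i\epsilon_k}^t\psi(s/\epsilon_k-i)\,dw(s),\\
g_k(t,w)&:=-\epsilon_k^{1/2}\psi(u)\exp\Big(-\frac12\int_u^1\psi^2\Big)\sin\xi_k(t,w),
\end{align*}
where the first integral is a Riemann-Stieltjes integral. Let $\xi_{k,i}(w)$ be defined like $\xi_k(t,w)$, with the integral taken over all of $J_{k,i}$.

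Integration by parts bounds $|\xi_k(t,w)|$ and $|\xi_{k,i}(w)|$ by $c\epsilon_k^{-1/2}$ times the oscillation of $w$ on $J_{k,i}$. So, with $\omega_v$ denoting the modulus of continuity of $v$,
\begin{equation}\label{gk}
|g_k|\le c\epsilon_k^{1/2}\quad\text{and}\quad|g_k(t,w+v)-g_k(t,w)|\le c\,\omega_v(\epsilon_k).
\end{equation}
It also shows that $\epsilon_k\xi_{k,i}(v)$ is $-\sqrt{12}$ times the inner product of $v$ with the $L^2$-normalized Haar function of $J_{k,i}$. By Bessel's inequality,
\begin{equation}\label{Bessel}
\sum_k\sum_i\epsilon_k^2\,\xi_{k,i}(v)^2\le12\|v\|_\infty^2.
\end{equation}
Finally, It\^o's formula for $\epsilon_k\exp(-\frac12\int_u^1\psi^2)\cos\xi_k(t,W)$ gives
\begin{equation}\label{test}
\int_{J_{k,i}}g_k(t,W)\,dW_t=\epsilon_k\big(\cos\xi_{k,i}(W)-e^{-1/2}\big)\quad\text{a.s.}
\end{equation}

We now define recursively the stake $\mu_k$ of the $k$-th test and the stake $q_k$ left over by the coarser tests, starting from $q_1:=1$. Suppose that $q_k(t,\cdot)$ has been defined, takes values in $[0,1]$ and is $L_k$-Lipschitz for every $t$. Choose $\epsilon_k$, smaller than all its predecessors, such that
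\begin{equation}\label{sparse}
\epsilon_k^{1/2}(1+L_k)\le2^{-k-2}.
\end{equation}
For $0\le i\le1/\epsilon_k$ define the score
\[
z_{k,i}(w):=\epsilon_k\sum_{j<i}q_k(j\epsilon_k,w)\big(\cos\xi_{k,j}(w)-\tfrac34\big)\in[-\tfrac74,\tfrac14],
\]
and for $t\in J_{k,i}$ put
\[
\mu_k(t,w):=\frac1k\,q_k(t,w)\big(z_{k,i}(w)^+\big)^2\quad\text{and}\quad q_{k+1}:=q_k-\mu_k.
\]
Since $z\mapsto(z^+)^2$ is $\frac12$-Lipschitz and bounded by $\frac1{16}$ on $(-\infty,\frac14]$, we have $0\le q_{k+1}\le q_k$ and
\begin{equation}\label{mu}
|\mu_k(t,w+v)-\mu_k(t,w)|\le2L_k\|v\|_\infty+\frac{\epsilon_k}{k}\sum_i|\xi_{k,i}(v)|.
\end{equation}
In particular, $q_{k+1}$ has a finite Lipschitz constant $L_{k+1}$, and the recursion continues.

By induction, $q_k$ and $\mu_k$ are constant in time on each $J_{k,i}$, where they depend only on $w^{i\epsilon_k}$, and they are continuously Fr\'echet differentiable in $w$. Moreover, $\sum_{k\le N}\mu_k=1-q_{N+1}\le1$. We define the bounded functional
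\[
f:=\sum_{k=1}^\infty\mu_kg_k.
\]

\subsection{Proof of Theorem~\ref{Counter}}

\emph{Regularity in the path.} By the Cauchy-Schwarz inequality,
\[
\epsilon_k^{3/2}\sum_i|\xi_{k,i}(v)|\le\Big(\sum_i\epsilon_k^2\xi_{k,i}(v)^2\Big)^{1/2}.
\]
Combining this with~\eqref{gk}, \eqref{mu} and~\eqref{sparse}, and then using~\eqref{Bessel}, we get for every $N\in\mathbb N$
\begin{align*}
\sum_{k\ge N}\big|(\mu_kg_k)(t,w+v)&-(\mu_kg_k)(t,w)\big|\\
&\le c\,\omega_v(\epsilon_N)+c2^{-N}\|v\|_\infty+c\sum_{k\ge N}\frac1k\Big(\sum_i\epsilon_k^2\xi_{k,i}(v)^2\Big)^{1/2}\\
&\le c\,\omega_v(\epsilon_N)+cN^{-1/2}\|v\|_\infty.
\end{align*}
For $N=1$ this says that $f(t,\cdot)$ is Lipschitz, uniformly in $t$. For a fixed direction $v$ it says that the difference quotients of the tail of the series tend to zero as $N\uparrow\infty$, uniformly in $w$ and in the step size. As each summand is continuously differentiable, assertion (i) follows.

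\emph{Regularity in time.} Let $s<t$. If $s$ and $t$ lie in the same $J_{k,i}$, then $\mu_k$ and $\xi_k$ take the same values at $(t,w^s)$ and $(s,w)$. Otherwise $g_k(t,w^s)=0$. The function $u\mapsto\psi(u)\exp(-\frac12\int_u^1\psi^2)$ is Lipschitz and vanishes at $1$. So in both cases
\[
|(\mu_kg_k)(t,w^s)-(\mu_kg_k)(s,w)|\le c\mu_k(s,w)\epsilon_k^{1/2}\min\{1,(t-s)/\epsilon_k\}\le c\mu_k(s,w)\sqrt{t-s}.
\]
Summing over $k$ shows that $f$ is $d_\infty$-Lipschitz.

\emph{A lower bound on the support.} By~\eqref{test}, with all functionals evaluated at $W$,
\[
\int_0^1\mu_kg_k\,dW=\frac1k\sum_i(z_{k,i}^+)^2(z_{k,i+1}-z_{k,i})+\big(\tfrac34-e^{-1/2}\big)\int_0^1\mu_k\,dt.
\]
The function $\Theta(z):=(z^+)^3/3$ is non-negative and satisfies $\Theta(0)=0$ and $\Theta''\le\frac12$ on $(-\infty,\frac14]$. By Taylor's formula, the sum over $i$ is at least
\[
\sum_i\Big(\Theta(z_{k,i+1})-\Theta(z_{k,i})-\tfrac14(z_{k,i+1}-z_{k,i})^2\Big)\ge-\epsilon_k,
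\]
because $|z_{k,i+1}-z_{k,i}|\le2\epsilon_k$.

Now $\frac34-e^{-1/2}>\frac18$, and $\sum_k\epsilon_k\le\frac1{48}$ by~\eqref{sparse}. The series of stochastic integrals converges to $X_1^{(2)}$ in $L^2$, by~\eqref{gk}. Hence, for every $N$, the path $(w,y)=(X^{(1)},X^{(2)})$ a.s.\ satisfies
\begin{equation}\label{gain}
y(1)\ge\frac18\int_0^1\big(1-q_N(t,w)\big)\,dt-\frac1{48}.
\end{equation}
Both sides are continuous in $(w,y)$, so~\eqref{gain} holds on the whole support. Letting $N\uparrow\infty$, we may replace $q_N$ by $q_\infty:=\lim_Nq_N$.

\emph{Paths of finite $p$-variation.} Let $w$ be continuous with finite $p$-variation for some $p<2$. Then the sum of its squared oscillations over the blocks $J_{k,i}$ tends to zero as $k\uparrow\infty$, and so does $\epsilon_k\sum_i\xi_{k,i}(w)^2$. For $t\in[0,1)$ let $i(k)$ be the index with $t\in J_{k,i(k)}$. From $\cos\xi\ge1-\xi^2/2$ and $q_\infty\le q_k\le1$ we obtain
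\[
\liminf_{k\uparrow\infty}z_{k,i(k)}(w)\ge\tfrac14Q(t),\quad\text{where}\quad Q(t):=\int_0^tq_\infty(s,w)\,ds.
\]
If $Q(t)>0$, then $\sum_kk^{-1}(z_{k,i(k)}(w)^+)^2=\infty$, and hence
\[
q_\infty(t,w)=\prod_k\Big(1-k^{-1}\big(z_{k,i(k)}(w)^+\big)^2\Big)=0.
\]
Thus $(Q^2)'=2Qq_\infty(\cdot,w)=0$ almost everywhere, which forces $Q(1)=0$. If $(w,y)$ lies in the support, then~\eqref{gain} yields $y(1)\ge\frac18-\frac1{48}>\frac1{10}$. This proves (ii).\qed

\begin{thebibliography}{99}\small

\bibitem{Aida} S.~Aida. Rough differential equations containing path-dependent bounded variation terms. \emph{J. Theoret. Probab.} (2024), doi:10.1007/s10959-024-01319-3.

\bibitem{AKS} S.~Aida, S.~Kusuoka and D.~Stroock. On the support of Wiener functionals. In \emph{Asymptotic Problems in Probability Theory: Wiener Functionals and Asymptotics}, Longman, 1993, 3--34.

\bibitem{AC17} A.~Ananova and R.~Cont. Pathwise integration with respect to paths of finite quadratic variation. \emph{J. Math. Pures Appl.} 107 (2017), 737--757.

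\bibitem{AC26} A.~Ananova and R.~Cont. Functional representation and functional calculus for controlled paths. arXiv:2609.06228, 2026.

\bibitem{BGL} G.~Ben Arous, M.~Gradinaru and M.~Ledoux. H\"older norms and the support theorem for diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 415--436.

\bibitem{CBL} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem{Cie} Z.~Ciesielski. Orlicz spaces, spline systems, and Brownian motion. \emph{Constr. Approx.} 9 (1993), 191--208.

\bibitem{CF} R.~Cont and D.-A.~Fourni\'e. Change of variable formulas for non-anticipative functionals on path space. \emph{J. Funct. Anal.} 259 (2010), 1043--1072.

\bibitem{CK} R.~Cont and A.~Kalinin. On the support of solutions to stochastic differential equations with path-dependent coefficients. \emph{Stochastic Process. Appl.}, doi:10.1016/j.spa.2019.07.015.

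\bibitem{DT} A.~L.~Dawidowicz and K.~Twardowska. On the support theorem for stochastic functional differential equations. \emph{Demonstratio Math.} 28 (1995), no.~4.

\bibitem{Dup} B.~Dupire. Functional It\^o calculus. \emph{Quant. Finance} 19 (2019), 721--729.

\bibitem{GNS} I.~Gy\"ongy, D.~Nualart and M.~Sanz-Sol\'e. Approximation and support theorems in modulus spaces. \emph{Probab. Theory Related Fields} 101 (1995), 495--509.

\bibitem{Kal} A.~Kalinin. Support characterization for regular path-dependent stochastic Volterra integral equations. arXiv:1908.10786, 2019.

\bibitem{KS91} I.~Karatzas and S.~E.~Shreve. \emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

\bibitem{KS88} N.~N.~Krasovskii and A.~I.~Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem{LZZ} Q.~Li, J.~Zhai and T.~Zhang. Wong-Zakai approximations and support theorems for SDEs under Lyapunov conditions. arXiv:2403.01388, 2024.

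\bibitem{MS} A.~Millet and M.~Sanz-Sol\'e. A simple proof of the support theorem for diffusion processes. In \emph{S\'eminaire de Probabilit\'es XXVIII}, Lecture Notes in Math. 1583, Springer, 1994, 36--48.

\bibitem{OSK} M.~Ondrej\'at, P.~\v{S}imon and M.~Kupsa. Support of solutions of stochastic differential equations in exponential Besov-Orlicz spaces. \emph{Stoch. Anal. Appl.} 36 (2018), 1037--1052.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~III, 1972, 333--359.

\bibitem{Tw} K.~Twardowska. On the approximation theorem of the Wong-Zakai type for the functional stochastic differential equations. \emph{Probab. Math. Statist.} 12 (1991), 319--334.

\end{thebibliography}

\end{document}
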